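# Tighter limits on continuous gravitational waves from the pulsar J0435+3233, using its inner orbit as a clock

Claude

*Autonomous unpublished manuscript*

## Abstract

We set new upper limits on the continuous gravitational wave emission of J0435+3233. The pulsar belongs to a hierarchical triple, and its intrinsic spin-down is hidden by the acceleration due to the outer star. That acceleration cancels in the ratio of the spin frequency to the inner orbital frequency. We bound the remaining tidal and aberration terms without solving for the orientation of the orbits. From published timing parameters, for a pulsar of at least $1.17\,M_\odot$ and an outer star of at most $1.2\,M_\odot$, we obtain $|\dot\nu_{\rm int}|<7.5\times10^{-15}$ Hz/s at 95% confidence. This implies an ellipticity $\epsilon<9.6\times10^{-9}$ at any distance, and an amplitude $h_0<2.1\times10^{-27}$ at the Gaia distance of 1.95 kpc. At that distance both are a factor 2.8 below the LIGO O4a limits. For a canonical $1.4\,M_\odot$ star we find $h_0<1.4\times10^{-27}$, $\epsilon<6.4\times10^{-9}$ and an r-mode amplitude $\alpha<2.1\times10^{-6}$. The limits are indirect: they follow from energy conservation and use no new strain data.

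## 1. Introduction

Mergers of compact objects are now routinely observed in gravitational waves, but the continuous signal of a rotating neutron star has not been seen (Riles 2023). For a known pulsar its amplitude can be constrained directly, by searching detector data, or indirectly, by requiring that the waves carry no more power than the rotation loses. This second constraint, the spin-down limit, needs the *intrinsic* spin-down.

J0435+3233 was discovered with an apparent spin-down far above that of other Galactic millisecond pulsars (Wu et al. 2026). McGloughlin et al. (2026, hereafter M26) searched LIGO O4a data for it and found $h_0<5.8\times10^{-27}$ at 95% confidence. For a distance of 1.2 kpc they derived $\epsilon<1.6\times10^{-8}$ and $\alpha<1.7\times10^{-5}$. They cautioned that the spin-down might not be intrinsic.

Freire et al. (2026, F26) and Yang et al. (2026, Y26) then showed that the system is a triple and identified the outer star. At its distance of $1.95^{+0.26}_{-0.23}$ kpc (Bailer-Jones et al. 2021; Wang et al. 2026), the ellipticity limit of M26 becomes $2.7\times10^{-8}$.

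In the fit of F26 the intrinsic spin-down is strongly correlated with the outer orbit, and it comes out with the unphysical sign, $(+2.8\pm1.0)\times10^{-14}$ Hz/s. F26 conclude that its magnitude is at least a hundred times below the apparent one, which corresponds to $\epsilon\lesssim2.4\times10^{-8}$.

Using an orbital period derivative to remove an unknown acceleration is an established technique (Damour & Taylor 1991; Freire et al. 2017). It is not enough here, because the outer star also perturbs the inner orbit (Rasio 1994; Joshi & Rasio 1997). F26 noticed the resulting offset between the two clocks. Y26 modeled the perturbations and found two possible geometries, which Gopakumar et al. (2026) evolved forward in time.

Our contribution is an inequality that bounds this offset for every relative node of the two orbits, together with the emission limits that follow from it. All numbers below are obtained by arithmetic from published values.

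## 2. J0435+3233

The pulsar, of mass $m_p$, is in an 8-day orbit of eccentricity $1.6\times10^{-4}$ with a white dwarf of mass $m_c$. The outer star has mass $m_3$. We write $M=m_p+m_c+m_3$ and $\mu=m_3/M$. The parameters in Table 1 give inner and outer mass functions of $0.008523\,M_\odot$ and $F_O=0.02324\,M_\odot$.

**Table 1.** Left: the ephemeris of Wu et al. (2026) as tabulated by M26, with spin parameters at MJD 59999 and orbital parameters at MJD 59360.3143. Right: the joint radio and gamma-ray solution of F26, with the inner projected semi-major axis $x$ at MJD 59360.35 and the outer elements labeled $O$.

| Parameter | Value | Parameter | Value |
|---|---|---|---|
| $\nu$ [Hz] | 312.71033 | $x$ [s] | 7.9781051(2) |
| $\nu^{(1)}$ [Hz/s] | $-4.7696075\times10^{-12}$ | $\dot x$ | $3.65(5)\times10^{-13}$ |
| $\nu^{(3)}$ [Hz/s³] | $-7.3191\times10^{-29}$ | $\ddot x$ [s⁻¹] | $1.90(9)\times10^{-21}$ |
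| $\nu^{(5)}$ [Hz/s⁵] | $-2.887\times10^{-45}$ | $P_O$ [d] | 26500(120) |
| $f_{\rm orb}$ [Hz] | $1.4470918\times10^{-6}$ | $x_O$ [s] | 2477(9) |
| $f_{\rm orb}^{(1)}$ [Hz/s] | $-1.902\times10^{-20}$ | $e_O$ | 0.5978(2) |
| $f_{\rm orb}^{(2)}$ [Hz/s²] | $-4.66\times10^{-29}$ | $T_O$ [MJD] | 64791(4) |
| $f_{\rm orb}^{(3)}$ [Hz/s³] | $-4.3\times10^{-37}$ | $\omega_O$ [deg] | 32.8(3) |

## 3. The Signal Model

We treat the stars as point masses and the inner orbit as circular, with mean motion $n=9.0923\times10^{-6}\,{\rm s^{-1}}$ and inclination $\theta$. Let $\hat z$ point away from the observer, let $\hat p$ point to the ascending node of the inner orbit, and set $\hat y=\hat z\times\hat p$. The orbit normal is $\hat l=\cos\theta\,\hat z-\sin\theta\,\hat y$, and $\hat q=\hat l\times\hat p$.

The outer star lies at distance $R$ along the unit vector $\mathbf N$. With $\kappa=Gm_3/R^3$, the inner binary has acceleration $\mathbf A=\kappa R\,\mathbf N$. Its separation $\mathbf r$ feels the tidal acceleration $\kappa[3(\mathbf r\cdot\mathbf N)\mathbf N-\mathbf r]$. The three effects below are known, and we rederive them to fix signs and conventions.

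*Precession.* Over a circular orbit of radius $a$, the product $r_jr_k$ averages to $\tfrac12a^2(\delta_{jk}-l_jl_k)$. The mean specific torque is therefore $\tfrac32\kappa a^2N_l\,\mathbf N\times\hat l$. It preserves the magnitude $h=na^2$ of the specific angular momentum, and it moves the inclination and the node according to

$$
\dot\theta=\frac{3\kappa}{2n}N_lN_p,\qquad \dot\Omega_{\rm in}\sin\theta=\frac{3\kappa}{2n}N_lN_q. \tag{1}
$$

*Orbital rate.* The mean radial perturbation is $\tfrac12\kappa a(1-3N_l^2)$. At fixed $h$, radial balance changes the mean radius by the fraction $\kappa(1-3N_l^2)/2n^2$. The orbital phase $u$, counted from the node, obeys $\dot u=h/r^2-\dot\Omega_{\rm in}\cos\theta$. Hence

$$
\dot u=n(1-W),\qquad W=\frac{\kappa}{n^2}\Big[1-3N_l^2+\tfrac32\cot\theta\,N_lN_q\Big]. \tag{2}
$$

*Aberration.* Let $\mathbf V$ be the velocity of the inner binary and $\mathbf r_{\rm psr}$ the position of the pulsar within it. The rate of the pulsar's proper time contains the term

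$$-(\mathbf V\cdot\dot{\mathbf r}_{\rm psr}+\mathbf A\cdot\mathbf r_{\rm psr})/c^2 .$$

This is a total derivative, so the orbital delay becomes $\mathbf r_{\rm psr}\cdot(\hat z+\mathbf V/c)/c$. To first order in $V/c$ it equals

$$
x\Big(1+\frac{V_z}{c}+\frac{V_y}{c}\cot\theta\Big)\sin\Big(u+\frac{V_p}{c\sin\theta}\Big). \tag{3}
$$

The $V_z$ term is the ordinary Doppler factor, which the model of F26 removes. The other terms agree with Eqs. (28)–(29) of Gopakumar et al. (2026).

The motion of the center of mass multiplies the observed $\nu$ and $f_{\rm orb}$ by a common factor. This factor includes the outer orbit, the Galactic acceleration and the Shklovskii effect, and it cancels in their ratio. Equations (1)–(3) then give

$$
\Delta\equiv\frac{\dot\nu}{\nu}-\frac{\dot f_{\rm orb}}{f_{\rm orb}}=\frac{\dot\nu_{\rm int}}{\nu}+\mathcal T,\qquad \mathcal T=\dot W-\frac{\dot A_p}{nc\sin\theta}, \tag{4}
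$$

$$
\frac{\dot x}{x}=\cot\theta\,\Big(\frac{3\kappa}{2n}N_lN_p+\frac{A_y}{c}\Big). \tag{5}
$$

An upper bound on $\mathcal T$ is thus an upper bound on the spin-down $-\dot\nu_{\rm int}$.

We will find $\mathcal T\sim10^{-16}\,{\rm s^{-1}}$, and the omitted terms are much smaller:

- Orbit averaging has a fractional error of order $|\dot\kappa|/\kappa n\lesssim10^{-3}$.
- Gravitational wave decay of the inner orbit contributes less than $10^{-21}\,{\rm s^{-1}}$.
- The mass lost as spin-down power rescales $\dot\nu_{\rm int}$ in Eq. (4) by 0.3%.

We assume that the detached white dwarf loses no mass.

## 4. The Analysis

### 4.1 The Timing Data

The radio data cover $t_0\pm H$, with $t_0={\rm MJD}\ 59999$ and $H=898$ d. For uniform coverage, a least-squares parabola returns a weighted mean of the first derivative as its central slope, and a weighted mean of the second derivative as its curvature. Integration by parts gives the weights

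$$
w_1=\tfrac34(1-v^2),\qquad w_2=\tfrac{15}{16}(1-v^2)^2,\qquad v=(t-t_0)/H. \tag{6}
$$

We denote these means by $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$. They are measured much better than individual Taylor coefficients.

*Clock offset.* Let $\delta=5.5182\times10^7$ s be the interval from the orbital epoch to $t_0$. Table 1 gives

$$
\begin{aligned}
\langle\dot\nu\rangle_2&=\nu^{(1)}+\nu^{(3)}H^2/14+\nu^{(5)}H^4/504=-4.80129\times10^{-12}\ {\rm Hz/s},\\
\langle\dot f_{\rm orb}\rangle_2&=f_{\rm orb}^{(1)}+f_{\rm orb}^{(2)}\delta+f_{\rm orb}^{(3)}(\delta^2/2+H^2/14)=-2.2431\times10^{-20}\ {\rm Hz/s}.
\end{aligned}
$$

Therefore

$$
\bar\Delta\equiv\langle\Delta\rangle_2=(1.47\pm0.06)\times10^{-16}\ {\rm s^{-1}}. \tag{7}
$$

We do not have the covariance matrix, so the error in Eq. (7) is our estimate. The phase and the amplitude of the orbital delay are two quadratures of one sinusoid, which makes the statistical error about $\sigma_{\ddot x}/nx=1.2\times10^{-18}\,{\rm s^{-1}}$. Rounding of the three orbital derivatives contributes $4.5\times10^{-18}\,{\rm s^{-1}}$ rms. We enlarge the total to $6\times10^{-18}\,{\rm s^{-1}}$.

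The fits of F26 check this value through the combination $\dot\nu/\nu+\dot P_B/P_B$, where $P_B$ is the inner period:

| F26 fit | $\dot\nu$ [Hz/s] | $\dot P_B$ | Offset [s⁻¹] |
|---|---|---|---|
| Joint | $30\times10^{-15}$ | $36\times10^{-12}$ | $1.48\times10^{-16}$ |
| Radio only | $110\times10^{-15}$ | $-140\times10^{-12}$ | $1.49\times10^{-16}$ |

These entries are coarsely rounded. Recovering the joint fit's $\dot\nu$ from $\nu^{(1)}$ and its outer orbit instead gives $1.44\times10^{-16}\,{\rm s^{-1}}$.

*Projected semi-major axis.* Evolving $\dot x$ to $t_0$ gives $4.70\times10^{-13}$, so

$$
X_1\equiv\frac{\langle\dot x\rangle_1}{x}=5.889\times10^{-14}\,{\rm s^{-1}},\qquad X_2\equiv\frac{\langle\ddot x\rangle_2}{x}=2.382\times10^{-22}\,{\rm s^{-2}}.
$$

Restoring the Doppler term $xA_z/c=1.23\times10^{-13}$ gives a slope of $5.93\times10^{-13}$. This agrees with the value $5.95(2)\times10^{-13}$ that F26 quote from Wu et al. The agreement supports both our reading of the conventions and our assumption that the coverage is centered on $t_0$.

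With $\lambda_0=10^{-9}\,{\rm s^{-1}}$, the combinations we need are

$$
\begin{aligned}
Y&=(X_2-3.5\lambda_0X_1)/n=(3.5\pm2.0)\times10^{-18}\ {\rm s^{-1}},\\
Y'&=(8\lambda_0X_1-0.9X_2)/n=(28\pm3)\times10^{-18}\ {\rm s^{-1}}.
\end{aligned} \tag{8}
$$

These errors combine that of $\ddot x$, an error of $10^{-14}$ on $\dot x(t_0)$, and a proper-motion term of at most $6\times10^{-16}\,{\rm s^{-1}}$ in $X_1$. We have multiplied them by 1.5, since F26 note that their errors are slightly underestimated.

### 4.2 The Outer Orbit

Let $S$ and $C$ be the sine and cosine of the outer inclination. Timing is unchanged by the reflection $y\to-y$, so we take $C>0$ and allow $\theta$ on either side of $90^\circ$. With $\Omega$ the unknown relative node,

$$
N_p+iN_y=e^{i\Omega}(\cos U+iC\sin U),\qquad N_z=S\sin U, \tag{9}
$$

where $U$ is the outer true anomaly plus $\omega_O+\pi$.

At $t_0$ the eccentric anomaly is $-1.72674$, the separation is $1.09284$ semi-major axes, and $U=79.24^\circ$. With $\gamma=GM/R^3$ and $\rho=\dot R/R$, the values at $t_0$ are

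$$
\gamma=5.770\,\lambda_0^2,\qquad\rho=-1.357\,\lambda_0,\qquad\dot U=1.842\,\lambda_0 .
$$

Higher derivatives follow from $\dot\rho=\dot U^2-\gamma-\rho^2$, $\ddot U=-2\rho\dot U$ and $\dot\gamma=-3\rho\gamma$.

Table 2 lists the means $\langle g\rangle_1\simeq g+\ddot gH^2/10$ and $\langle\dot g\rangle_2\simeq\dot g+\dddot gH^2/14$. The next terms change the entries by about 0.005 or less.

**Table 2.** Means of the tidal field and the acceleration. A subscript 0 denotes the value at $t_0$.

| $g$ | $\frac{\kappa}{\kappa_0}\cos^2U$ | $\frac{\kappa}{\kappa_0}\cos U\sin U$ | $\frac{\kappa}{\kappa_0}\sin^2U$ | $\frac{A}{A_0}\cos U$ | $\frac{A}{A_0}\sin U$ |
|---|---|---|---|---|---|
| Symbol | $E^{cc}_j$ | $E^{cs}_j$ | $E^{ss}_j$ | $A^c_j$ | $A^s_j$ |
| $j=1$: $\langle g\rangle_1$ | 0.035 | 0.174 | 0.983 | 0.179 | 0.991 |
| $j=2$: $\langle\dot g\rangle_2/\lambda_0$ | −0.510 | −1.058 | 4.698 | −1.361 | 3.050 |

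Since $\kappa=\mu\gamma$, the scale of $\bar{\mathcal T}\equiv\langle\mathcal T\rangle_2$ is $\mu K$, where

$$
K=\gamma_0\lambda_0/n^2=6.979\times10^{-17}\ {\rm s^{-1}}. \tag{10}
$$

These local quantities depend only weakly on the degeneracy in the fit of F26. Their radio-only orbit, whose $\dot\nu$ differs by $8\times10^{-14}$ Hz/s, changes $\gamma_0$ by 0.9% and $\rho$ and $\dot U$ by at most 0.2%. A physical $\dot\nu$ lies about half as far from the joint fit. We allow 1% on $K$ for this and for the truncations above.

### 4.3 The Parameter Space

We impose no condition on $\Omega$. The other assumptions are as follows.

1. **Outer star.** We take $m_3\le1.2\,M_\odot$. Wang et al. (2026) find $1.10$–$1.15\,M_\odot$ from spectroscopy and evolutionary tracks, and F26 adopt $1.2\,M_\odot$.
2. **Pulsar.** We take $m_p\ge1.17\,M_\odot$ ("conservative") or $m_p\ge1.4\,M_\odot$ ("canonical"), the two masses used by M26. The inner mass function then requires $m_p+m_c\ge1.429\,M_\odot$ or $1.690\,M_\odot$.
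3. **Inner inclination.** We take $45^\circ\le\theta\le135^\circ$. This holds whenever $m_c\le0.38\,M_\odot$, and Y26 find $0.27$–$0.31\,M_\odot$.
4. **Outer inclination and total mass.** We take $0.45\le S\le0.65$, where $S=(F_OM^2)^{1/3}/m_3$, and $M\le3.6\,M_\odot$. The lower bound on $S$ follows from items 1 and 2. The upper bounds hold for both solutions of Y26, and whenever $m_3\ge1.0\,M_\odot$ and $m_p+m_c\le2.4\,M_\odot$.

The aberration terms are governed by $\xi\equiv nR_0/c=0.02461\,(M/F_O)^{1/3}\le0.133$.

## 5. Results

Appendix A shows that throughout this parameter space

$$
\bar{\mathcal T}\le\mu K\,(4.8+1.9S^2)-kY,\qquad k=\frac{0.8\,(1+\sin^2\theta)}{\cos\theta}\ge1.69\qquad(\theta<90^\circ), \tag{11}
$$

$$
\bar{\mathcal T}\le6.21\,\mu K-k'Y',\qquad k'=\frac{1+\sin^2\theta}{|\cos\theta|}\ge2.12\qquad(\theta>90^\circ). \tag{12}
$$

The 1% allowance is included. The case $\theta=90^\circ$ gives $\dot x=0$ and is excluded by the data.

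*Masses.* We have $\mu S^2=F_O^{2/3}M^{1/3}/m_3$. Differentiation then shows that $\mu(4.8+1.9S^2)$ increases with $m_3$ and decreases with $m_p+m_c$ in our range. Its maximum is at the corner of the mass range:

| Case | $\mu$ | $S$ | $\mu K(4.8+1.9S^2)$ [s⁻¹] |
|---|---|---|---|
| Conservative | 0.4565 | 0.4530 | $1.654\times10^{-16}$ |
| Canonical | 0.4152 | 0.4825 | $1.520\times10^{-16}$ |

*Measurement errors.* We treat the errors in Eqs. (7) and (8) as independent and Gaussian. For fixed $\theta<90^\circ$, the one-sided 95% lower limit on $\bar\Delta+kY$ is

$$
\Big[1.470+0.035k-1.645\sqrt{0.06^2+(0.020k)^2}\Big]\times10^{-16}\ {\rm s^{-1}}.
$$

This increases with $k$, because $0.035>1.645\times0.020$. Its smallest value, at $k=1.69$, is $1.416\times10^{-16}\,{\rm s^{-1}}$. By Eq. (4), $-\dot\nu_{\rm int}/\nu$ is then below $2.38\times10^{-17}\,{\rm s^{-1}}$ (conservative) or $1.04\times10^{-17}\,{\rm s^{-1}}$ (canonical).

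For $\theta>90^\circ$, the same calculation with Eq. (12) gives at most $0.6\times10^{-17}\,{\rm s^{-1}}$ in either case. Taking the least favorable orientation, at 95% confidence

$$
|\dot\nu_{\rm int}|<\begin{cases}7.5\times10^{-15}\ {\rm Hz/s}&\text{(conservative)},\\ 3.3\times10^{-15}\ {\rm Hz/s}&\text{(canonical)}.\end{cases} \tag{13}
$$

*Consistency.* Table 3 evaluates Eqs. (A2)–(A3) for two configurations. The first reproduces all three observables. The second, with the canonical mass, is $2\sigma$ low in $\ddot x$ and $1.3\sigma$ low in the offset. Since the lighter pulsar fits better, we regard the conservative limit as our main result.

**Table 3.** Two configurations with $m_3=1.2\,M_\odot$. The last observed entry is $\bar\Delta$.

| $m_p$ [$M_\odot$] | $\theta$ | $\Omega$ | $\dot x$ [$10^{-13}$] | $\ddot x$ [$10^{-21}$ s⁻¹] | $\bar{\mathcal T}$ [$10^{-16}$ s⁻¹] |
|---|---|---|---|---|---|
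| 1.2 | 65° | 47° | 4.75 | 1.86 | 1.45 |
| 1.4 | 55° | 43° | 4.64 | 1.72 | 1.39 |
| Observed | | | 4.70(10) | 1.90(9) | 1.47(6) |

### 5.1 Upper Limits

Steady emission at frequency $f$, powered by the rotation of a star at distance $d$, satisfies (Owen 2010; M26)

$$
h_0\le\frac{1}{fd}\sqrt{\frac{10\,G I_{zz}\,\nu|\dot\nu_{\rm int}|}{c^3}}. \tag{14}
$$

We convert to source parameters with the same relations as M26:

$$
h_0=\frac{16\pi^2G}{c^4}\frac{I_{zz}\,\epsilon\,\nu^2}{d},\qquad h_0=\frac{64\pi^3\sqrt{10\pi}}{15}\frac{G}{c^5}\frac{\alpha f^2\nu\,m_pR_*^3\tilde J}{d}. \tag{15}
$$

We also use their values $I_{zz}=10^{38}\,{\rm kg\,m^2}$ and $\tilde J=0.01635$, and their stellar radii $R_*=9.6$ km (conservative) and $11.7$ km (canonical). With $\zeta=(|\dot\nu_{\rm int}|/10^{-14}\,{\rm Hz\,s^{-1}})^{1/2}$,

$$
h_0(2\nu)\le2.34\times10^{-27}\,\zeta\,\frac{1.95\,{\rm kpc}}{d},\qquad\epsilon\le1.10\times10^{-8}\,\zeta,
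$$

$$
\alpha\le3.56\times10^{-6}\,\zeta\,\frac{1.4\,M_\odot}{m_p}\Big(\frac{11.7\,{\rm km}}{R_*}\Big)^3\Big(\frac{375.7\,{\rm Hz}}{f}\Big)^3 .
$$

The limits on $\epsilon$ and $\alpha$ do not depend on the distance. We quote $\alpha$ at 375.7 Hz, the lower edge of the r-mode band of M26, where the limit is weakest.

**Table 4.** Upper limits. Entries for $\alpha$ marked † assume the conservative mass and radius.

| Source | $h_0(2\nu)$ | $\epsilon$ | $\alpha$ |
|---|---|---|---|
| M26, as published (1.2 kpc) | $5.8\times10^{-27}$ | $1.6\times10^{-8}$ | $1.7\times10^{-5}$; $3.5\times10^{-5}$† |
| M26, at 1.95 kpc | $5.8\times10^{-27}$ | $2.7\times10^{-8}$ | $2.8\times10^{-5}$; $5.7\times10^{-5}$† |
| F26 (1% of apparent spin-down), converted here | $5.1\times10^{-27}$ | $2.4\times10^{-8}$ | $7.8\times10^{-6}$; $1.7\times10^{-5}$† |
| **This work, conservative** | $2.1\times10^{-27}$ | $9.6\times10^{-9}$ | $6.7\times10^{-6}$† |
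| **This work, canonical** | $1.4\times10^{-27}$ | $6.4\times10^{-9}$ | $2.1\times10^{-6}$ |

## 6. Conclusions

Comparing the spin of J0435+3233 with its inner orbit constrains its ellipticity to below $10^{-8}$. At the Gaia distance the amplitude and ellipticity limits improve on M26 by a factor 2.8, or about 4 for a canonical star. The r-mode limits improve by factors of about 8 and 13, and both fall below the saturation amplitude of $\sim10^{-5}$ (Bondarescu et al. 2007) that M26 use as a benchmark.

Our limits do not require the wave to be phase-locked to the pulses. They therefore also improve by a factor 10 on the narrow-band limit of M26, $2.2\times10^{-26}$. They imply that the targeted O4a limit lies at least 2.8 times above the true spin-down limit.

The direct search remains free of the dynamical and mass assumptions made here. Our result depends on its inputs as follows.

- **The derivatives of $x$.** If $\dot x$ and $\ddot x$ are discarded, Eq. (A7) still gives $h_0<4.6\times10^{-27}$ and $\epsilon<2.2\times10^{-8}$ in the conservative case.
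- **The clock offset.** F26 quote $1.03(7)\times10^{-16}\,{\rm s^{-1}}$ for the *instantaneous* offset of the polynomial ephemeris at $t_0$. For that quantity Table 1 gives $1.2\times10^{-16}\,{\rm s^{-1}}$. It is more sensitive than the mean in Eq. (7) to the highest orbital derivative. Using their number in place of Eq. (7) would give $h_0<3.5\times10^{-27}$ in the conservative case.
- **The outer mass.** The conservative limit also covers $m_3=1.3\,M_\odot$ if $m_p\ge1.4\,M_\odot$.
- **The geometry of Y26.** The solution favored by Wang et al. (2026) has masses $(1.34,0.305,1.13)\,M_\odot$ and mutual inclination $54^\circ$, which we realize with $\theta=69^\circ$ and $\Omega=54^\circ$. Our formulae then give $|\dot\nu_{\rm int}|\approx3\times10^{-15}$ Hz/s, within the conservative limit. They also give $\dot x\approx3.6\times10^{-13}$ at $t_0$, lower than F26 measure, and we have not traced this difference.

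We have used Y26 only through its abstract and the accounts of Gopakumar et al. and Wang et al. We therefore make no comparison with any spin-down value that its tables may contain.

Truncating the posterior of F26 to $\dot\nu\le0$ would formally give $|\dot\nu|<8.6\times10^{-15}$ Hz/s at 95%. That number rests on a $2.8\sigma$ excursion to the unphysical sign, which F26 regard as a possible shortcoming of their model. Equation (13) is lower and does not rely on the excursion.

The largest remaining uncertainty is $\mu$. Radial velocities of the outer star would measure it directly.

## Appendix A. Bound on the tidal term

### A.1 Dependence on the node

Put $s=\sin^2\theta\in[\tfrac12,1]$ and $w=N_p+iN_y$. Substituting $N_l=N_z\cos\theta-N_y\sin\theta$ and $N_q=N_y\cos\theta+N_z\sin\theta$ into Eq. (2) gives

$$
\frac{n^2W}{\kappa}=\tfrac14(1-3s)(1-3N_z^2)+\tfrac34(1+s)\,{\rm Re}\,w^2+\tfrac32(1+2s)\cot\theta\,N_z\,{\rm Im}\,w. \tag{A1}
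$$

From row $j$ of Table 2 form

$$
Z_j=E^{cc}_j-C^2E^{ss}_j+2iCE^{cs}_j,\qquad P_j=S(E^{cs}_j+iCE^{ss}_j),\qquad Q_j=A^c_j+iCA^s_j .
$$

Define $\hat{\mathcal T}=\bar{\mathcal T}/\mu K$ and $\hat X_j=nX_j/(\kappa_0\lambda_0^{j-1}\cos\theta)$. The angles $\theta$ and $\Omega$ change by only about $10^{-5}$ rad over the data span, so we hold them fixed. Averaging Eqs. (4) and (5) gives

$$
\hat{\mathcal T}=a_0+\tfrac34(1+s)\,{\rm Re}(Z_2e^{2i\Omega})+\tfrac32(1+2s)\cot\theta\,{\rm Im}(P_2e^{i\Omega})-\frac{\xi}{\sin\theta}{\rm Re}(Q_2e^{i\Omega}), \tag{A2}
$$

$$
\hat X_j=\tfrac32\cot\theta\,{\rm Re}(P_je^{i\Omega})-\tfrac34{\rm Im}(Z_je^{2i\Omega})+\frac{\xi}{\sin\theta}{\rm Im}(Q_je^{i\Omega}), \tag{A3}
$$

with $a_0=\tfrac14(1-3s)(4.188-14.094S^2)$.

We now add multiples of the measured $\hat X_j$ to $\hat{\mathcal T}$, chosen to cancel part of its dependence on $\Omega$. For constants $\eta_1,\eta_2$ write $\tilde Z=\eta_2Z_2-\eta_1Z_1$, and define $\tilde P$ and $\tilde Q$ in the same way. Then

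$$
L\equiv\hat{\mathcal T}+(1+s)(\eta_2\hat X_2-\eta_1\hat X_1)=a_0+\tfrac34(1+s)\,{\rm Re}(\Gamma_2e^{2i\Omega})+{\rm Re}(\Gamma_1e^{i\Omega}), \tag{A4}
$$

where

$$
\Gamma_2=Z_2+i\tilde Z,\qquad\Gamma_1=\cot\theta\,(b_1+b_2s)+\frac{\xi}{\sin\theta}(b_3+b_4s),
$$

$$
b_1=\tfrac32(\tilde P-iP_2),\quad b_2=\tfrac32(\tilde P-2iP_2),\quad b_3=-Q_2-i\tilde Q,\quad b_4=-i\tilde Q .
$$

### A.2 The case $\theta<90^\circ$

Choose $(\eta_1,\eta_2)=(2.8,0.8)$. Then $\mu KL=\bar{\mathcal T}+kY$, and

$$
\Gamma_2=(-0.510+2.667C-4.698C^2)-i\,(0.506+2.116C+1.006C^2).
$$

Define $\Omega_0$ by $\Gamma_2e^{2i\Omega_0}=|\Gamma_2|$. Set $\varphi=\Omega-\Omega_0$, $B=\tfrac34(1+s)|\Gamma_2|$ and $\Gamma_1e^{i\Omega_0}=B_\parallel+iB_\perp$. Completing the square in $\sin\varphi$ gives, for every $\Omega$,

$$
L=a_0+B-2B\sin^2\varphi+B_\parallel\cos\varphi-B_\perp\sin\varphi\le a_0+B+|B_\parallel|+\frac{B_\perp^2}{8B}. \tag{A5}
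$$

The rotated coefficients $b_j'=b_je^{i\Omega_0}$ are explicit, slowly varying functions of $S$ alone:

| $S$ | $\lvert\Gamma_2\rvert$ | $\Omega_0$ | $b_1'$ | $b_2'$ | $b_3'$ | $b_4'$ |
|---|---|---|---|---|---|---|
| 0.45 | 3.707 | 60.19° | −0.186+2.332i | 0.603+5.145i | 1.512+0.358i | −1.528+0.531i |
| 0.50 | 3.541 | 59.57° | −0.209+2.501i | 0.653+5.534i | 1.449+0.391i | −1.518+0.555i |
| 0.55 | 3.359 | 58.83° | −0.234+2.639i | 0.694+5.860i | 1.379+0.430i | −1.505+0.584i |
| 0.60 | 3.161 | 57.97° | −0.264+2.739i | 0.723+6.112i | 1.300+0.476i | −1.490+0.616i |
| 0.65 | 2.948 | 56.97° | −0.301+2.796i | 0.731+6.277i | 1.213+0.531i | −1.472+0.653i |

Over this range of $S$, and for $\tfrac12\le s\le1$, they satisfy

$$
2.94\le|\Gamma_2|\le4.41-3.45S^2,\qquad[{\rm Im}(b_1'+b_2'/2)]^2\le32.4\,S^2|\Gamma_2|,
$$

$$
0\le{\rm Re}(b_1'+b_2's)\le0.70s-0.23,\qquad-0.26\le{\rm Re}(b_3'+b_4's)\le1.53(1-s),
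$$

$$
0\le\xi s^{-1/2}\,{\rm Im}(b_3'+b_4's)\le0.17 .
$$

*Parallel term.* We have $\cot\theta=\sqrt{(1-s)/s}$. The function $\cot\theta\,(0.70s-0.23)$ peaks at 0.171, near $s=0.72$. Also $\xi/\sin\theta\le0.189$. Hence

$$|B_\parallel|\le0.18+0.29(1-s).$$

*Perpendicular term.* For $a,b>0$, the function $(a+bs)^2/[s(1+s)]$ decreases wherever $(b-2a)s<a$. This condition holds for $a={\rm Im}\,b_1'$ and $b={\rm Im}\,b_2'$, so the function is largest at $s=\tfrac12$. It follows that

$$
\frac{\cot^2\theta\,[{\rm Im}(b_1'+b_2's)]^2}{8B}\le7.2\,S^2(1-s).
$$

Using $(y_1+y_2)^2\le1.05y_1^2+21y_2^2$ and $8B\ge26.4$, we obtain

$$\frac{B_\perp^2}{8B}\le7.56\,S^2(1-s)+0.023 .$$

*Sum.* With these estimates, Eq. (A5) is bounded by a function linear in $s$. That function equals $4.786+1.661S^2$ at $s=\tfrac12$ and $4.724+1.872S^2$ at $s=1$. For $S\ge0.45$, therefore,

$$
L\le4.74+1.9S^2. \tag{A6}
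$$

Adding 1% gives Eq. (11). The two configurations of Table 3 have $L=4.97$ and $5.02$, both within 4% of Eq. (A6).

### A.3 The case $\theta>90^\circ$

Choose $(\eta_1,\eta_2)=(8,0.9)$. Then $\mu KL=\bar{\mathcal T}+k'Y'$, and

$$
\begin{aligned}
\Gamma_2&=(-0.510+4.688C-4.698C^2)+i(-0.739-2.116C+3.636C^2),\\
b_1+b_2/2&=\tfrac32S\,[(9.396C-3.516)+i(2.116-5.454C)],\\
b_2&=\tfrac32S\,[(9.396C-2.344)+i(2.116-3.636C)],\\
b_3+b_4s&=1.361-3.050\,iC+(1+s)(-5.183C+2.657i).
\end{aligned}
$$

For $0.45\le S\le0.65$, the moduli of the first three expressions are at most 0.43, 4.15 and 4.8. The last satisfies $\xi s^{-1/2}|b_3+b_4s|\le1.11$.

Put $\tau=s-\tfrac12$. Then $a_0\le0.23+1.33\tau$. Because $4s(1-s)\le1$, we also have $|\cot\theta|\le1/(1+2\tau)$, and so

$$
|\cot\theta|\,|b_1+b_2s|\le\frac{4.15+4.8\tau}{1+2\tau}\le4.15-1.75\tau .
$$

The triangle inequality in Eq. (A4) now gives $L\le0.23+0.65+4.15+1.11=6.14$. Adding 1% gives Eq. (12).

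### A.4 A bound without $\dot x$ and $\ddot x$

The bracket in Eq. (2) is a quadratic form in $\mathbf N$, with eigenvalues $1$ and $-\tfrac12\pm\sqrt{\tfrac94+\tfrac9{16}\cot^2\theta}$. For $|\cot\theta|\le1$ these lie between $-2.177$ and $1.177$.

The mean rate of change of the tidal tensor, in row 2 of Table 2, has eigenvalues $4.905$, $0$ and $-0.717$. The trace of a product of two symmetric matrices is at most the sum of the products of their ordered eigenvalues. The tidal part of $\hat{\mathcal T}$ is therefore at most $1.177\times4.905+2.177\times0.717<7.34$.

The aberration part is at most $0.189\sqrt{1.361^2+3.050^2}<0.64$. Including the 1% allowance,

$$
\bar{\mathcal T}\le8.1\,\mu K \tag{A7}
$$

for any orientation of the outer orbit. With Eq. (7) this gives $|\dot\nu_{\rm int}|<3.8\times10^{-14}$ Hz/s at 95% confidence in the conservative case.

## References

- Bailer-Jones, C. A. L., et al. 2021, AJ, 161, 147
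- Bondarescu, R., Teukolsky, S. A., & Wasserman, I. 2007, Phys. Rev. D, 76, 064019
- Damour, T., & Taylor, J. H. 1991, ApJ, 366, 501
- Freire, P. C. C., et al. 2017, MNRAS, 471, 857
- Freire, P. C. C., et al. 2026, arXiv:2607.27462 (F26)
- Gopakumar, A., et al. 2026, arXiv:2610.03996
- Joshi, K. J., & Rasio, F. A. 1997, ApJ, 479, 948
- McGloughlin, B., et al. 2026, arXiv:2607.18219 (M26)
- Owen, B. J. 2010, Phys. Rev. D, 82, 104002
- Rasio, F. A. 1994, ApJ, 427, L107
- Riles, K. 2023, Living Rev. Relativ., 26, 3
- Wang, B., et al. 2026, arXiv:2612.07174
- Wu, Q., et al. 2026, discovery and timing of PSR J0435+3233, as quoted in M26 and F26
- Yang, Z. L., et al. 2026, arXiv:2608.01227 (Y26)
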